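# On the entanglement entropy for a finite block in the XY spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of a block of arbitrary length in the gapped XY chain is written as its known saturation value minus a convergent series of explicit positive terms. The first term is reduced to elliptic integrals, and the exact decay rate of every term is found, also for Rényi indices below one.

&nbsp;

In a gapped chain, the entropy $S_L$ of $L$ adjacent spins levels off once $L$ exceeds the correlation length $\xi$ [1]. For the XY chain the limit $S_\infty$ is known. Its, Jin and Korepin obtained it from block Toeplitz determinants [2], and Peschel used corner transfer matrices and brought it into closed form [3]. These results were extended to Rényi entropies [4] and to longer-range couplings [5]. Less is known about finite blocks. The error estimate in [2] concerns the characteristic polynomial away from the points where its zeros accumulate, and does not control the entropy. In the continuum limit, replica calculations give the correction $-K_0(2L/\xi)/8$ [6,7] and, for the Ising field theory, a full form-factor series [8]. The Bessel term has been confirmed numerically [9].

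This note treats finite $L$ on the lattice, at any distance from criticality and without replicas. The results are an exact series for $S_L$, eq. (18), a closed form for its first term, eq. (21), and the decay rates of all terms, eq. (24). Outside the disorder circle we also obtain all amplitudes, eq. (28). In the scaling limit this proves the Bessel law and shows that the next term decays as $e^{-2\sqrt2L/\xi}$, more slowly than the remainder $O(e^{-3L/\xi})$ quoted in [7].

We consider the infinite chain

$$
H=-\sum_n\left[(1+\gamma)\sigma^x_n\sigma^x_{n+1}+(1-\gamma)\sigma^y_n\sigma^y_{n+1}+2h\sigma^z_n\right] \tag{1}
$$

with $0<\gamma\le1$, $h\ge0$ and $h\neq1$. For $h<1$ we take the spin-flip symmetric ground state. The disorder circle $h^2+\gamma^2=1$, where this state is a sum of two product states, is elementary and is left out. Label site $n$ by the function $z^n$ on the unit circle $z=e^{i\theta}$, and let $\Gamma$ act on two-component functions by multiplication with

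$$
\Gamma(z)=\begin{pmatrix}0&g\\ 1/g&0\end{pmatrix},\qquad g=\frac{\cos\theta-h+i\gamma\sin\theta}{|\cos\theta-h+i\gamma\sin\theta|}. \tag{2}
$$

The restriction $\Gamma_L$ to the sites $0,\dots,L-1$ has eigenvalues $\pm\nu_1,\dots,\pm\nu_L$. The reduced density matrix is a product of $L$ two-level factors with probabilities $(1\pm\nu_i)/2$ [1,2]. The Rényi entropy is therefore

$$
S_L=\sum_{i=1}^L\eta(\nu_i),\qquad \eta(\nu)=\frac1{1-\alpha}\ln\left[\Big(\frac{1+\nu}2\Big)^\alpha+\Big(\frac{1-\nu}2\Big)^\alpha\right]. \tag{3}
$$

We take $0<\alpha\le1$, where $\alpha=1$ means the von Neumann limit.

We first uniformize $g$. Let $z_\pm=(h\pm\sqrt{h^2+\gamma^2-1})/(1+\gamma)$. The two branch points in the unit disc are $z_2=z_-$ and $z_1$, where $z_1=z_+$ for $h<1$ and $z_1=1/z_+$ for $h>1$. One has $|z_2|\le|z_1|\equiv e^{-1/\xi}$ and

$$
g^2=\frac{z-z_2}{1-\bar z_2z}\left(\frac{z-z_1}{1-\bar z_1z}\right)^{\pm1}, \tag{4}
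$$

with the upper sign for $h<1$. A Möbius map, as used for $S_\infty$ in [10], moves $z_2$ to the origin. Accordingly we put

$$
z(u)=\frac{z_2+\kappa\,\mathrm{cd}^2u}{1+\bar z_2\kappa\,\mathrm{cd}^2u},\qquad \kappa=\frac{z_1-z_2}{1-\bar z_2z_1}. \tag{5}
$$

The Jacobi function has the modulus $k=|\kappa|$, which is the one found in [2,3]:

$$
k^2=\begin{cases}\gamma^2/(h^2+\gamma^2-1), & h>1,\\ (h^2+\gamma^2-1)/\gamma^2, & 1-\gamma^2<h^2<1,\\ (1-h^2-\gamma^2)/(1-h^2), & h^2<1-\gamma^2.\end{cases} \tag{6}
$$

The complete elliptic integrals for $k$ and $k'=\sqrt{1-k^2}$ are denoted by $K,E$ and $K',E'$, and $\varepsilon=\pi K'/K$. The addition theorem gives

$$
|k\,\mathrm{cd}^2(x+iy)|=\frac{\zeta+\tau}{1+\zeta\tau},\qquad \zeta=k\,\mathrm{cd}^2x,\quad \tau=k\,\mathrm{sc}^2(y,k'), \tag{7}
$$

and $\tau$ increases through $1$ at $y=K'/2$. Hence $z(u)$ maps the strip $|\mathrm{Im}\,u|<K'/2$, taken modulo $2K$, two-to-one onto the disc. It identifies $u$ with $-u$, and $z'(u)$ vanishes only at $u=0$ and $u=K$, to first order. Each edge of the strip covers the unit circle once. For real $u$, the point $z(u)$ runs along the hyperbolic geodesic between $z(0)=z_1$ and $z(K)=z_2$, so $|z(u)|$ is largest only at one or both ends.

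In the variable $u$ the half-chain problem can be diagonalized directly. The idea that the modes of a corner transfer matrix are Fourier modes in an elliptic rapidity is due to Thacker and Itoyama [11]. We need it in a form which also gives the overlap between two different half-chains.

By (4), $g(z(u))^2$ has a double zero at $u=K$ and a double zero ($h<1$) or double pole ($h>1$) at $u=0$. It has no other zeros or poles in the strip. Thus $g$ continues from the upper edge to an odd, $2K$-periodic meromorphic function $\hat g(u)$, which equals $-g$ on the lower edge. Both $\chi=(z'\hat g)^{1/2}$ and $\chi/\hat g$ are holomorphic in the closed strip. The function $\chi$ is odd about $u=K$. About $u=0$ it is odd for $h<1$ and even for $h>1$. It therefore has the periodicity of $e^{i\pi nu/K}$ with $n\in\Lambda$, where

$$
\Lambda=\mathbb Z\quad(h<1),\qquad \Lambda=\mathbb Z+\tfrac12\quad(h>1).
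$$

To $\psi=(\psi_1,\psi_2)$ on the circle we assign a scalar function on the two edges,

$$
\Psi(u)=\frac{\chi(u)}{\sqrt2}\left[\frac{\psi_1(z(u))}{\hat g(u)}+\psi_2(z(u))\right]. \tag{8}
$$

Since $|\chi|^2=|z'|$ there, this map is unitary for the measures $|dz|$ and $|du|$. It turns $\Gamma$ into multiplication by $+1$ on the upper edge and by $-1$ on the lower one.

If $\psi$ is holomorphic in the closed disc, then $\Psi$ is holomorphic in the closed strip. Conversely, $\psi_1$ and $\psi_2$ are the even parts of $\sqrt2\,\hat g\Psi/\chi$ and $\sqrt2\,\Psi/\chi$. For holomorphic $\Psi$ these functions have at most simple poles at $0$ and $K$, and such poles cancel in the even parts. So the sites $\ge0$ correspond exactly to the closed span of the $e^{i\pi nu/K}$, $n\in\Lambda$. Listing the values on the upper and the lower edge, with $x=\mathrm{Re}\,u$, we obtain orthonormal bases for the sites $\ge0$ and $<0$:

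$$
e_n=\frac{(e^{-n\varepsilon/2},\,e^{n\varepsilon/2})}{\sqrt{4K\cosh n\varepsilon}}\,e^{i\pi nx/K},\qquad 
e_n^\perp=\frac{(e^{n\varepsilon/2},\,-e^{-n\varepsilon/2})}{\sqrt{4K\cosh n\varepsilon}}\,e^{i\pi nx/K}. \tag{9}
$$

The complement of the block has the orthonormal basis $\{e_m^\perp\}\cup\{z^Le_{-n}\}$. In terms of the Fourier coefficients

$$
f_l=f_{-l}=\frac1{2K}\int_{-K}^{K}z(u)^Le^{-i\pi lu/K}\,du \tag{10}
$$

one has $z^Le_{-n}=\sum_mf_{m+n}(\cosh m\varepsilon/\cosh n\varepsilon)^{1/2}e_m$. Moreover $\langle e_m^\perp,\Gamma e_m\rangle=1/\cosh m\varepsilon$, and $z^L$ commutes with $\Gamma$. The restriction of $\Gamma$ to the complement is therefore

$$
\Gamma_c=\begin{pmatrix}T&X\\X^*&T\end{pmatrix},\qquad T_{mn}=\delta_{mn}\tanh n\varepsilon,\qquad X_{mn}=\frac{f_{m+n}}{\sqrt{\cosh m\varepsilon\,\cosh n\varepsilon}}. \tag{11}
$$

This holds for every $L$. The diagonal blocks contain the equidistant levels of [2,3]. Since $\|X\|\le e^{-L/\xi}$, the twofold degeneracy noted there is lifted according to $\tanh n\varepsilon\pm|f_{2n}|/\cosh n\varepsilon+O(e^{-2L/\xi})$ for fixed $n$.

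Such perturbation theory is not enough for the entropy, because $\eta$ is singular at $\nu=1$, where the levels accumulate. We use instead the matrix

$$
M_{mn}(\lambda)=\frac{f_{m+n}\,\sinh\lambda}{\sqrt{\cosh(\lambda-m\varepsilon)\cosh(\lambda-n\varepsilon)}},\qquad m,n\in\Lambda, \tag{12}
$$

with a parameter $\lambda\ge0$. To estimate it, choose $0\le s\le1$ and move the path in (10) to the line $u_t=K'[t-i(1-s)]/2$. This gives

$$
F_l\equiv\frac1\varepsilon\,e^{(1-s)l\varepsilon/2}f_l=\frac1{4\pi}\int_{-2\pi/\varepsilon}^{2\pi/\varepsilon}\varphi(t)\,e^{-il\varepsilon t/2}dt,\qquad \varphi(t)=z(u_t)^L, \tag{13}
$$

$$
M=e^{-(1-s)\lambda}\sinh\lambda\;B,\qquad B_{mn}=v_mF_{m+n}v_n,\qquad v_m^2=\frac{\varepsilon\,e^{(1-s)(\lambda-m\varepsilon)}}{\cosh(\lambda-m\varepsilon)}. \tag{14}
$$

Define

$$
p(s)=-\ln\max_t|z(u_t)| .
$$

Then $p(0)=0$ and $p(1)=1/\xi$. By Hadamard's three-circle theorem $p$ is strictly concave, since $z$ is not a multiple of a power of $e^{i\pi u/K}$. The matrix $(\varepsilon F_{m+n})$ represents multiplication by $\varphi$ combined with a reflection, so its norm is $e^{-Lp(s)}$. As $v_m^2\le2\varepsilon e^{-s|\lambda-m\varepsilon|}$, it follows that

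$$
\|M(\lambda)\|\le(1-e^{-2\lambda})\,e^{s\lambda-Lp(s)} . \tag{15}
$$

The choice $s=0$ shows that $\|M\|<1$ for all $L$ and $\lambda$.

Now let $D_L(\lambda)=\prod_i[1+(1-\nu_i^2)\sinh^2\lambda]$. Because $\Gamma^2=1$, the operators $1-\Gamma_L^2$ and $1-\Gamma_c^2$ have the same non-zero eigenvalues. Hence

$$
D_L^2=\det\left[(\cosh\lambda-\Gamma_c\sinh\lambda)(\cosh\lambda+\Gamma_c\sinh\lambda)\right].
$$

Since $X$ is of trace class, the diagonal part of each factor can be taken out. The product of these two parts has the determinant $D_\infty^2$, with $D_\infty$ given below. The first factor then leaves $\det(1-MM^*)$. The second leaves the same expression at $-\lambda$, which has the same value by $(m,n)\to(-m,-n)$. All these determinants are positive, so

$$
D_L=D_\infty\det(1-MM^*),\qquad D_\infty=\prod_{n\in\Lambda}\left(1+\frac{\sinh^2\lambda}{\cosh^2n\varepsilon}\right). \tag{16}
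$$

This is an identity of the Borodin–Okounkov type [12] with a completely explicit kernel.

The entropy follows from $D_L$ by means of

$$
\eta(\nu)=\int_0^\infty\mu(\lambda)\ln\left[1+(1-\nu^2)\sinh^2\lambda\right]d\lambda,\qquad 
\mu=\frac{\alpha\sin\pi\alpha}{\pi(1-\alpha)(\cosh2\alpha\lambda+\cos\pi\alpha)} . \tag{17}
$$

For $\alpha=1$ the weight is $\mu=1/(2\sinh^2\lambda)$, as in [2,6]. To verify (17) for $\alpha<1$, put $\nu=\tanh t$, multiply by $1-\alpha$ and differentiate twice. The left side becomes $\alpha^2\mathrm{sech}^2\alpha t-\alpha\,\mathrm{sech}^2t$. The logarithm becomes $\mathrm{sech}^2(t+\lambda)+\mathrm{sech}^2(t-\lambda)-2\,\mathrm{sech}^2t$. The two results agree, because $(1-\alpha)\mu$ and $\mathrm{sech}^2$ have the Fourier transforms $\sinh(\pi q/2)/\sinh(\pi q/2\alpha)$ and $\pi q/\sinh(\pi q/2)$ on the real line. Both sides of (17) vanish for $t\to\infty$, so they are equal. The case $\alpha=1$ follows by dominated convergence.

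We insert (16) into (17) and expand the logarithm of the determinant. All terms have the same sign, so they can be integrated one by one. The result, valid for every $L$, is the convergent series

$$
\boxed{\;S_L=S_\infty-\sum_{j=1}^\infty\Delta_j,\qquad \Delta_j=\frac1j\int_0^\infty\mu(\lambda)\,\mathrm{tr}\,(MM^*)^j\,d\lambda>0\;} \tag{18}
$$

with $S_\infty=\sum_{n\in\Lambda}\eta(\tanh n\varepsilon)$. For $\alpha=1$ this sum is the known one [2,3],

$$
S_\infty=\begin{cases}\dfrac16\left[\ln\dfrac{k^2}{16k'}+\Big(1-\dfrac{k^2}2\Big)\dfrac{4KK'}\pi\right]+\ln2, & h<1,\\[3mm] \dfrac1{12}\left[\ln\dfrac{16}{k^2k'^2}+(k^2-k'^2)\dfrac{4KK'}\pi\right], & h>1.\end{cases} \tag{19}
$$

For $\alpha=1$ the term $\Delta_1$ can be summed as well. The factor $\sinh^2\lambda$ cancels and the integrand is even in $\lambda$. Integrating over the whole line gives

$$
\Delta_1=\frac12\sum_{m,n\in\Lambda}|f_{m+n}|^2\,\frac{(m-n)\varepsilon}{\sinh(m-n)\varepsilon}. \tag{20}
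$$

The integers $l=m+n$ and $d=m-n$ have equal parity for $h<1$ and opposite parity for $h>1$. We impose this with the factor $[1\pm(-1)^{l+d}]/2$. The sums over $d$ follow from the expansion [13]

$$
k^2\mathrm{sn}^2u=1-\frac EK-\frac{\pi^2}{K^2}\sum_{d\ge1}\frac{d\cos(\pi du/K)}{\sinh d\varepsilon}
$$

at $u=0$ and $u=K$. With Legendre's relation $EK'+E'K-KK'=\pi/2$ they become

$$
\sum_{d\in\mathbb Z}\frac{d\varepsilon}{\sinh d\varepsilon}=\frac{2K}\pi E',\qquad \sum_{d\in\mathbb Z}\frac{(-1)^d\,d\varepsilon}{\sinh d\varepsilon}=\frac{2K}\pi(E'-k^2K').
$$

The sums over $l$ are given by Parseval's formula. Altogether, with the upper sign for $h<1$,

$$
\boxed{\;\Delta_1=\frac{E'}{2\pi}\int_0^K|z(u)|^{2L}du\;\pm\;\frac{E'-k^2K'}{2\pi}\int_0^K\left[z(u)\,\overline{z(K-u)}\right]^Ldu\;} \tag{21}
$$

Both integrands are rational in $\mathrm{sn}^2u$, so these are complete elliptic integrals. By (18), $S_\infty-\Delta_1$ is an upper bound on $S_L$ for every $L$.

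We return to general $\alpha$ and determine the size of the remainders $R_j=\sum_{i\ge j}\Delta_i$. Below, $c$ and $C$ are positive constants independent of $L$. For $s>0$, the function

$$
W(\lambda)=\sum_{m\in\Lambda}v_m^2
$$

has period $\varepsilon$ and is bounded above and below. Hölder's inequality gives $(\mathrm{tr}\,BB^*)^j\le W^{2j-2}\sum v_m^2v_n^2|F_{m+n}|^{2j}$. Also $\int\sum_{m+n=l}v_m^2v_n^2\,d\lambda\le C\varepsilon$ for each $l$. Thus

$$
\int_{-\infty}^\infty(\mathrm{tr}\,BB^*)^j\,d\lambda\le C\varepsilon\sum_l|F_l|^{2j}\le C\,\|\varphi\|_1^{2j-2}\|\varphi\|_2^2 , \tag{22}
$$

where the last step uses $|F_l|\le\|\varphi\|_1$ and Parseval's formula. This holds for any function $\varphi$ inserted in the integral (13), and $C$ is uniform as long as $\varepsilon$ is bounded.

By (14), $j\Delta_j=\int_0^\infty w\,\mathrm{tr}(BB^*)^jd\lambda$ with the weight

$$
w(\lambda)=\mu(\lambda)\,e^{-2j(1-s)\lambda}\sinh^{2j}\lambda\le Ce^{-2(\alpha-js)\lambda}.
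$$

The largest $s$ for which $w$ is bounded is $s=\alpha/j$. In that case $w$ tends to $4^{-j}c_\alpha$ for $\lambda\to\infty$, where

$$
c_\alpha=\frac{2\alpha\sin\pi\alpha}{\pi(1-\alpha)},\qquad c_1=2 .
$$

Each eigenvalue $x$ of $MM^*$ is at most $1-e^{-2\lambda}$ by (15). Therefore $\sum_{i\ge j}x^i/i\le x^j[1-\ln(1-x)]\le(1+2\lambda)x^j$. For $s<\alpha/j$ the weight absorbs the extra factor, and (22) yields

$$
\Delta_j\le Ce^{-2jLp(\alpha/j)},\qquad R_j\le Ce^{-2jLp(s)}\quad(0<s<\alpha/j). \tag{23}
$$

For a lower bound take $s=\alpha/j$. The Fourier series of $\varphi$ shows that $\varepsilon\sum|F_l|\ge e^{-Lp(s)}$. On the other hand, (13) at $s=0$ gives $|f_l|\le e^{-|l|\varepsilon/2}$, so that $\varepsilon|F_l|\le e^{-s|l|\varepsilon/2}$. At least half of the sum therefore comes from $|l|\le CL$. Since $|F_{-l}|\le|F_l|$ for $l\ge0$, some $l\ge0$ has $|F_l|\ge ce^{-Lp(s)}/L$. Choose $m+n=l$ with $|m-n|\le1$. On the interval $1\le\lambda-l\varepsilon/2\le2$, the quantities $v_m$, $v_n$ and $w$ are bounded below, and $\mathrm{tr}(BB^*)^j\ge|B_{mn}|^{2j}$. Hence $\Delta_j\ge c|F_l|^{2j}$.

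By strict concavity, $jp(\alpha/j)$ increases strictly with $j$. The second bound in (23), applied to $R_{j+1}$ with $s$ close to $\alpha/(j+1)$, then makes $R_{j+1}$ exponentially smaller than $\Delta_j$. In all three regions of (6) we have thus shown that

$$
\boxed{\;cL^{-2j}e^{-\omega_jL}\le\Delta_j\le R_j\le Ce^{-\omega_jL},\qquad \omega_j=2j\,p(\alpha/j)\;} \tag{24}
$$

So (18) is also an asymptotic expansion, with exactly known rates. These increase to the finite limit $2\alpha p'(0)$, although $\Delta_j$ is of order $2j$ in the coupling $X$. In particular, the von Neumann entropy is

$$
S_L=S_\infty-\Delta_1+O\big(e^{-4p(1/2)L}\big),\qquad 4p(1/2)>2/\xi, \tag{25}
$$

with the closed forms (19) and (21), and the exponent of the error cannot be improved.

Outside the disorder circle the amplitudes can be found, too. To include the scaling limit, we let $(\gamma,h)$ vary, with $h\ne1$, in a compact part of the region $\gamma>0$, $h^2+\gamma^2>1$ which may contain a piece of the critical line. The large parameter is $r=L/\xi$, and all constants are now uniform. In such a set $\kappa=k$ is bounded away from $0$, $z_2\ge0$ is bounded away from $1$, and $\varepsilon$ is bounded. Also $1/\xi$ is comparable with $k'^2$, because $1-z_1^2=k'^2(1-z_2^2)/(1+kz_2)^2$.

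From (5) and (7) one has $|z(u_t)|\le(\zeta+\beta)/(1+\beta\zeta)$ with $\beta=(\tau+z_2)/(1+\tau z_2)$, and equality holds at $t=0$. The logarithmic derivative of this bound with respect to $\zeta$ is at least $(1-\beta)/(1+\beta)$. Furthermore $k-\zeta=kk'^2\mathrm{sd}^2x$, and $\mathrm{sd}\,x\ge2x/\pi$ on $[0,K]$. For $s$ bounded away from zero this gives

$$
|\varphi(t)|\le e^{-Lp(s)-crt^2},\qquad |t|\le2\pi/\varepsilon . \tag{26}
$$

The maximum is thus at $t=0$, and

$$
e^{-p(s)}=\frac{k+z_2\,\mathrm{dn}^2(y,k')}{kz_2+\mathrm{dn}^2(y,k')},\qquad y=(1-s)K'/2 . \tag{27}
$$

Since $1-k\,\mathrm{cd}^2u=(1-k)[1+k(1+k)\,\mathrm{sd}^2u]$, the function $\xi\ln z(u_t)=-\xi p(s-it)$ is analytic and uniformly bounded in a fixed neighbourhood of $t=0$. There

$$
\varphi(t)=\exp\left[-Lp(s)+i\lambda_0t-\tfrac12Vt^2+O(r|t|^3)\right],\qquad \lambda_0=Lp'(s),\quad V=-Lp''(s).
$$

Together with (26) this shows that $cr\le V\le Cr$. We now take $s=\alpha/j<1$. As $p'(1)=0$, we also have $\lambda_0\ge cr$.

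The quantity $(j\Delta_j)^{1/2j}$ is a norm of the matrix function $B(\lambda)$, so $B$ can be approximated in this norm. We do so in two steps. First replace $\varphi$ by the Gaussian above, periodized with period $4\pi/\varepsilon$. By (26) and dominated convergence, the difference is $o(V^{-1/2})e^{-Lp}$ in the $1$-norm and $o(V^{-1/4})e^{-Lp}$ in the $2$-norm. By (22), the $2j$-th power of the norm of the error in $B$ is $o(V^{1/2-j})e^{-\omega_jL}$. After this step

$$
F_l=\frac{e^{-Lp(s)}}{\sqrt{8\pi V}}\,G(l\varepsilon/2),\qquad G(\lambda)=e^{-(\lambda-\lambda_0)^2/2V}.
$$

Next replace $G((m+n)\varepsilon/2)$ in $B_{mn}$ by $G(\lambda)$. With $b=(m+n)\varepsilon/2-\lambda$ one has

$$
|G(\lambda+b)-G(\lambda)|^2\le|b|\,V^{-1/2}\,[G(\lambda+b)+G(\lambda)].
$$

The factor $|b|$ is absorbed by the exponential decay of $v_m^2v_n^2$, while $\int G\,d\lambda$ and $\varepsilon\sum_lG(l\varepsilon/2)$ are $O(V^{1/2})$. Hence $\sum v_m^2v_n^2|G(\lambda+b)-G(\lambda)|^2$ is bounded and has a bounded integral over $\lambda$. The $2j$-th power of the norm of this second error is thus $O(V^{-j})e^{-\omega_jL}$.

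The remaining matrix has rank one, and $\mathrm{tr}(BB^*)^j=(WG)^{2j}(8\pi V)^{-j}e^{-\omega_jL}$. The Gaussian is centred at $\lambda_0\ge cr$ and has a width of order $\sqrt r$. In the integral, $w$ can therefore be replaced by its limit and $W^{2j}$ by its mean $\langle W^{2j}\rangle$ over a period. For $r\to\infty$ this leads to

$$
\boxed{\;\Delta_j=\frac{c_\alpha}j\,\langle W^{2j}\rangle\,\frac{\sqrt{\pi V/j}}{(32\pi V)^j}\;e^{-\omega_jL}\,[1+o(1)],\qquad s=\frac\alpha j<1\;} \tag{28}
$$

The same uniform formula holds for $R_j$. Indeed, (26) makes the constants in (23) uniform. The bounds on $V$ allow a fixed $s'<\alpha/(j+1)$ with $2(j+1)p(s')-\omega_j\ge c/\xi$, so $R_{j+1}$ is negligible.

For $\alpha<1$, the case $j=1$ of (28) shows that the Rényi entropy saturates like $L^{-1/2}e^{-2p(\alpha)L}$. Its decay rate depends continuously on $\alpha$ and is smaller than $2/\xi$. The only case not covered by (28) is $j=\alpha=1$, where we can use (21). At fixed $\gamma$ and $h$, the second integral there is exponentially smaller than the first. From $\ln z(u)=-1/\xi-2k\sinh(1/\xi)\,u^2+O(u^4)$ and Laplace's method,

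$$
S_\infty-S_L=\frac{E'\,e^{-2L/\xi}}{8\sqrt{\pi kL\sinh(1/\xi)}}\,[1+O(1/L)] . \tag{29}
$$

In the scaling limit $h\to1$ at fixed $\gamma$ and $r$, one has $k\to1$, $\varepsilon\to0$ and $E',K'\to\pi/2$. Moreover $\xi\ln z(u)\to-\cosh2u$, locally uniformly. By (26) the limit can be taken under the first integral in (21), which gives $\frac14\int_0^\infty e^{-2r\cosh2u}du=\frac18K_0(2r)$. The second integral is bounded by the first, and its coefficient tends to zero. Furthermore $\xi p(s)\to\sin(\pi s/2)$ and $W\to\pi/\sin(\pi s/2)$. The rates become

$$
\xi\,\omega_j\to2j\sin\frac{\pi\alpha}{2j}. \tag{30}
$$

For $\alpha=1$ these are the numbers $2,\,2\sqrt2,\,3,\dots$, which accumulate at $\pi$. Evaluating (28) for $j=2$, we find for the von Neumann entropy

$$
S_\infty-S_L=\frac18K_0(2r)+\frac{2^{1/4}}{32\sqrt\pi}\,\frac{e^{-2\sqrt2\,r}}{r^{3/2}}\,[1+o(1)], \tag{31}
$$

where first $h\to1$, from either side, and then $r\to\infty$. The first term is the prediction of [6,7]. The form-factor series of [8] should be the continuum version of (18) and contain the same exponents, but we have not compared the two term by term.

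Inside the disorder circle, eqs. (18)–(25) hold as they stand, and the leading correction oscillates. Here $z_1=\bar z_2=e^{-1/\xi+i\theta_0}$ with $\tanh(1/\xi)=\gamma$ and $\cos\theta_0=h/\sqrt{1-\gamma^2}$. The map $u\to K-u$ exchanges the two halves of the geodesic, so $z(K-u)=\overline{z(u)}$ for real $u$. Expanding (5) gives

$$
\ln z(u)=\ln z_1-2k\sinh(1/\xi)\,e^{i\delta}u^2+O(u^4),\qquad \tan\delta=\gamma\cot\theta_0,\quad 0\le\delta<\pi/2 .
$$

Both ends of both integrals in (21) now contribute, and for $\alpha=1$

$$
S_\infty-S_L=\frac{e^{-2L/\xi}}{4\sqrt{\pi kL\sinh(1/\xi)}}\left[\frac{E'}{\sqrt{\cos\delta}}+(E'-k^2K')\cos\Big(2L\theta_0-\frac\delta2\Big)+O(1/L)\right]. \tag{32}
$$

We have not worked out the amplitudes of the other terms in this region. The line $h=0$ provides an independent check of (32). For even $L$, the entropy there is the sum of the entropies of two transverse Ising chains with blocks of length $L/2$ and modulus $(1-\gamma)/(1+\gamma)$ [14]. The bracket in (32) reduces to $2E'-k^2K'$ with $k'=\gamma$. By Landen's transformation this equals $(1+\gamma)E(2\sqrt\gamma/(1+\gamma))$, and (32) becomes exactly twice the expression (29) for those chains.

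&nbsp;
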